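\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\hull}{\operatorname{hull}}
\newcommand{\rb}{\tilde{\beta}}
\newcommand{\ab}{\bar{\beta}}

\begin{document}

\title[Helly numbers and Betti numbers]
{On the Helly number of an arrangement with bounded Betti numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{52A35, 55N10, 13D02}

\begin{abstract}
Let $\A$ be a finite family of subsets of $\R^d$, and suppose that the
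intersection of every sub-family has all its reduced Betti numbers at most
$b$. We prove that the Helly number of $\A$ is at most
\[
(4b+1)(d+1)^2 .
\]
There are such families with Helly number $(b+1)(d+1)$. If only the first
$\lceil d/2\rceil$ Betti numbers modulo $2$ are bounded by $b$, we prove that
the Helly and Radon numbers are at most $(d+1)2^{d+6}(b+1)$. This determines,
in every dimension, the order of growth in $b$ in the theorems of Goaoc,
Pat\'ak, Pat\'akov\'a, Tancer and Wagner and of Pat\'akov\'a, whose bounds
come from repeated use of Ramsey's theorem. The main tool is an inequality
showing that an empty intersection in dimension $d$ is detected by the
homology of any $d+2$ layers of the diagram of the family, with the weights of
Lagrange interpolation.
\end{abstract}

\maketitle

\section{Introduction}

If finitely many convex sets in $\R^d$ have no common point, then some $d+1$ of
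them have no common point. This is Helly's theorem. Its conclusion survives
under much weaker assumptions. Goaoc, Pat\'ak, Pat\'akov\'a, Tancer and Wagner
\cite{GPPTW} showed that it holds for arbitrary sets, with $d+1$ replaced by a
function of $b$ and $d$, as soon as the Betti numbers of all intersections are
at most $b$. Their theorem contains many earlier Helly-type theorems in
qualitative form (see \cite{PP} for a recent survey).

The size of this function has remained open. The known examples grow linearly
in $b$, while the known upper bound is obtained by iterating Ramsey's theorem
for hypergraphs. In this paper we show that linear growth is the truth. When
all the Betti numbers are bounded, our estimate is moreover within a factor
$4(d+1)$ of the best possible one.

We begin with the definitions needed to state the results.

\subsection{Helly and Radon Numbers}
Let $\A$ be a finite family of subsets of a space $X$. The intersection of the
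empty sub-family is understood to be $X$.

\begin{definition}[Helly number]
The \emph{Helly number} $h(\A)$ is the largest size of a sub-family of $\A$
that has empty intersection and is minimal with this property. If there is no
such sub-family, we set $h(\A)=1$.
\end{definition}

\begin{definition}[Radon number]
For $S\subset X$, let $\hull(S)$ be the intersection of the members of $\A$
that contain $S$. The \emph{Radon number} $r(\A)$ is the least $r$ such that
every set of $r$ points of $X$ has two disjoint non-empty subsets whose hulls
meet.
\end{definition}

One always has $h(\A)<r(\A)$ \cite{Levi}.

\subsection{Betti Numbers}
We use singular homology with coefficients in a field $\F$, and make no
regularity assumption on the sets. We write $\tilde{C}(U)$ for the augmented
singular chain complex of $U$, and $\rb_j(U)=\rb_j(U;\F)$ for the dimension of
its $j$-th homology. Thus $\rb_{-1}(U)$ is $1$ if $U$ is empty and $0$
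otherwise. Throughout, $b\geq 0$ and $d\geq 1$ are integers, and
$[n]=\{1,\ldots,n\}$.

\subsection{Diagrams and Layers}

\begin{definition}[diagram]
A \emph{diagram} on $[n]$ is a family $\U=(U_J)_{J\subset[n]}$ of subspaces of
a topological space such that $U_J\subset U_{J'}$ whenever $J\subset J'$. The
diagram of subsets $A_1,\ldots,A_n$ of $X$ is given by
\[
U_J=X\cap\bigcap_{i\notin J}A_i .
\]
\end{definition}

Note that $J$ lists the sets that are left out. In particular $U_{[n]}=X$.
The sets $A_1,\ldots,A_n$ form a minimal family with empty intersection exactly
when $U_\emptyset$ is the only empty space in their diagram.

\begin{definition}[layer]
The \emph{$m$-th layer} of a diagram consists of the spaces $U_J$ with $|J|=m$.
Its average Betti numbers are
\[
\ab_j(m)=\binom{n}{m}^{-1}\sum_{|J|=m}\rb_j(U_J).
\]
\end{definition}

\subsection{Main Results}
The first theorem gives a bound that is linear in $b$ and quadratic in $d$.

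\begin{theorem}\label{the:all}
Let $\F$ be any field.
\begin{enumerate}
\item
Let $\A$ be a finite family of subsets of $\R^d$ such that
$\rb_j(\bigcap\G;\F)\leq b$ for all $\G\subset\A$ and $0\leq j\leq d-1$. Then
\[
h(\A)\leq(4b+1)(d+1)^2 .
\]
\item
Let $\A$ be a finite family of subsets of a locally finite simplicial complex
of dimension $d$ such that $\rb_j(\bigcap\G;\F)\leq b$ for all non-empty
$\G\subset\A$ and $0\leq j\leq d$. Then $h(\A)\leq(4b+1)(d+1)^2+1$.
\end{enumerate}
\end{theorem}

The second theorem has the weaker hypothesis of \cite{GPPTW}, which concerns
only half of the Betti numbers, and it also bounds the Radon number. The
dependence on $d$ is worse.

\begin{theorem}\label{the:half}
Let $\A$ be a finite family of subsets of $\R^d$ such that
$\rb_j(\bigcap\G;\F_2)\leq b$ for all $\G\subset\A$ and
$0\leq j<\lceil d/2\rceil$. Then
\[
h(\A)<r(\A)\leq(d+1)\,2^{d+6}\,(b+1).
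\]
\end{theorem}

\begin{remark}\label{rem:lower}
Both theorems are optimal in $b$, by a standard example. Take $b+1$ disjoint
closed $d$-simplices in $\R^d$, with vertices $v_1,\ldots,v_n$, and let $A_i$
be the union of the faces that do not contain $v_i$. For $J\neq[n]$, the space
$U_J$ is the sub-complex spanned by $\{v_i\mid i\in J\}$. It has at most $b+1$
components, all contractible, and it is empty only for $J=\emptyset$. Hence
$h(\A)=(b+1)(d+1)$.

We do not determine the dependence on $d$. A factor of order $d$ separates this
example from Theorem \ref{the:all}, and we do not know whether the factor $2^d$
in Theorem \ref{the:half} can be replaced by a polynomial.
\end{remark}

Linearity in $b$ also identifies how fast the Betti numbers may grow with the
number of sets before Helly's property is lost.

\begin{corollary}\label{cor:growth}
Let $\A$ be a possibly infinite family of subsets of $\R^d$. Let $\varphi(m)$
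be the supremum of $\rb_j(\bigcap\G;\F_2)$ over all $0\leq j<\lceil d/2\rceil$
and all $\G\subset\A$ with $|\G|\leq m$. If $\varphi(m)=o(m)$, then the Helly
numbers of the finite sub-families of $\A$ are bounded. This is false under the
assumption $\varphi(m)\leq m$, already for $d=1$.
\end{corollary}

\section{Background}
This section describes the earlier bounds, a related result, and the origin of the ideas that go
into our proofs.

\subsection{Helly numbers and the topology of intersections}
The result that we make quantitative is the following.

\begin{theorem}[\cite{GPPTW} for $h$, \cite{Patakova} for $r$]\label{the:old}
Under the hypothesis of Theorem \ref{the:half}, the numbers $h(\A)$ and $r(\A)$
are bounded by functions of $b$ and $d$.
\end{theorem}

The proof extends an argument of Matou\v{s}ek \cite{Matousek}. It builds a chain
map from a complex that does not embed in $\R^d$, and appeals to Ramsey's
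theorem in each dimension to remove the obstructions.

Good bounds were known when the intersections have no higher homology. If every
intersection of a family of open sets in $\R^d$ has at most $b+1$ components,
all acyclic, then the Helly number is at most $(b+1)(d+1)$. This is due to
Colin de Verdi\`ere, Ginot and Goaoc \cite{CGG}, following Amenta \cite{Amenta}
and Kalai and Meshulam \cite{KM}. If $\rb_0\leq b$, and $\rb_j=0$ for
$1\leq j<\lceil d/2\rceil$, then Pat\'ak \cite{Patak} bounds the Helly number
by a polynomial in $b$ of degree at most $2d+3$, and also improves the bound on
the Radon number. Avvakumov, Bin and Goaoc \cite{ABG} allow the Betti numbers
to grow with the number of sets, provided that the growth is sufficiently slow.

To our knowledge, no bound polynomial in $b$ was known in general for
$d\geq3$, even under the stronger hypothesis of Theorem \ref{the:all}.

\subsection{Truncated diagrams}
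Our layer inequality resembles a result of Basu \cite{Basu}. To count the homotopy types
in a parametrized family of arrangements, he shows that the stable homotopy
type of an arrangement in $\R^d$ can be read from a truncated homotopy
co-limit, in which at most $d+1$ sets are intersected at a time. The reason is
that a $d$-dimensional union does not see the higher cells of the homotopy
co-limit. Thus a number of layers that depends only on $d$ controls a diagram
with arbitrarily many layers.

The layers used in \cite{Basu} are consecutive. We show that, for the purpose
of detecting an empty intersection, the same vanishing above dimension $d$ lets
us keep \emph{any} $d+2$ non-zero layers that include the last one, and discard
the others. Spreading these layers out is what produces a linear bound.

\subsection{Pure complexes and interpolation}
We discard layers by tensoring with two-term complexes made from Vandermonde
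matrices. This is an elementary version of the construction of pure resolutions
by Eisenbud and Schreyer \cite{ES}, who push a Koszul complex forward from a
product of projective spaces. The resulting weights are the numbers of Herzog
and K\"uhl \cite{HK}. Pure complexes graded by subsets were studied by
Fl{\o}ystad \cite{Floystad}.

The layers that we keep are spaced like the squares. This spacing is familiar
from approximate inclusion--exclusion \cite{KLS} and from the dual polynomial
for the OR function \cite{Spalek}. Indeed, if the $U_J$ are the induced
sub-complexes of a $d$-dimensional simplicial complex, then the Euler
characteristic of $U_J$ is a polynomial of degree at most $d+1$ in the
indicator vector of $J$, and Markov's inequality applies as in the work of
Nisan and Szegedy \cite{NS}. For general arrangements there is no such
polynomial, and Theorem \ref{the:layers} below takes its place.

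The proof of Theorem \ref{the:half} keeps the strategy of \cite{GPPTW}, but
replaces Ramsey's theorem by an exchange argument in the spirit of the sampling
lemma of G\"artner and Welzl \cite{GW}.

\section{Two Theorems on Truncated Diagrams}\label{sec:diagrams}
In this section we prove the two statements on which the main results rest. The
first bounds from below the homology in a few layers of a diagram. The second
maps a given complex into a diagram whose homology is small.

\subsection{Preliminaries and Statements}

\begin{definition}[cubes and total complexes]
A \emph{cube} $M$ is a functor from the subsets of $[n]$, ordered by inclusion,
to cochain complexes of $\F$-vector spaces. Its \emph{total complex} is
\[
\Tot(M)^p=\bigoplus_{J\subset[n]}M(J)^{p-|J|}.
\]
The differential sends $x\in M(J)$ to
\[
(-1)^{|J|}\,dx+\sum_{i\notin J}(-1)^{|\{l\in J\,\mid\,l<i\}|}\,x_{J\cup\{i\}},
\]
where $x_{J\cup\{i\}}$ is the image of $x$ in $M(J\cup\{i\})$.
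\end{definition}

The functor $\Tot$ is exact. The summands with $|J|\geq m$ form a sub-complex
$\Tot_{\geq m}(M)$, and $\Tot_{\geq m}(M)/\Tot_{\geq m+1}(M)$ is the sum of the
complexes $M(J)$ with $|J|=m$, shifted by $m$. In particular, a map of cubes
that is a quasi-isomorphism for every $J$ induces a quasi-isomorphism of total
complexes. Tensor products of cubes are taken for each $J$ separately.

We regard chain complexes as cochain complexes by placing $q$-chains in degree
$-q$. A diagram $\U$ then gives a cube $\tilde{C}(\U)$, namely
$J\mapsto\tilde{C}(U_J)$.

\begin{definition}[free functors]
For $S\subset[n]$, let $\F_S(J)=\F$ if $S\subset J$ and $\F_S(J)=0$ otherwise,
with identity maps between the non-zero spaces. A functor from subsets of $[n]$
to vector spaces is \emph{free} if it is a finite direct sum of functors $\F_S$.
\end{definition}

Since $\F_S\otimes\F_{S'}=\F_{S\cup S'}$, a tensor product of free functors is
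free.

\begin{theorem}[layer inequality]\label{the:layers}
Let $X$ be a subspace of a locally finite simplicial complex $P$ of dimension
at most $d$. Let $A_1,\ldots,A_n\subset X$ have empty intersection, and let
$\U$ be their diagram. Then, for all integers $0=m_0<m_1<\cdots<m_{d+2}=n$,
\begin{equation}\label{eqn:layers}
\sum_{j=1}^{d+2}w_j\,\ab_{j-2}(m_j)\geq1,
\qquad\text{where}\qquad
w_j=\prod_{\substack{1\leq l\leq d+2\\ l\neq j}}\frac{m_l}{|m_l-m_j|}.
\end{equation}
\end{theorem}

\begin{remark}
Take $X=\R^d$, and suppose that $U_J$ is non-empty and acyclic for every
$J\neq\emptyset$. The left side of \eqref{eqn:layers} then vanishes, so
$n\leq d+1$. This is the topological Helly theorem.

Equality can hold. Let $X\subset\R$ be a path with $n$ vertices, and let $A_i$
be the complement of the open star of the $i$-th vertex. With $d=1$ and the
layers $0<1<m<n$, the inequality reads $\ab_0(m)\geq(m-1)(n-m)/n$. A random set
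of $m$ vertices spans on average $m-m(m-1)/n$ components, so the two sides are
equal.
\end{remark}

For the second theorem we work over $\F_2$. Following \cite{GPPTW}, a chain map
from the simplicial chains of a complex $K$ to the singular chains of a space
is \emph{non-trivial} if it sends each vertex to a sum of an odd number of
points. We identify a face $\sigma$ with its set of vertices, and put
\[
\lambda(K)=\sum_{\emptyset\neq\sigma\in K}\frac{1}{|\sigma|}.
\]

\begin{theorem}\label{the:lifting}
Let $k\geq1$, and let $K$ be a simplicial complex of dimension at most $k$ with
$v$ vertices. Let $s\geq2(b+1)\lambda(K)$ be an integer, and let $n\geq2kvs+2$.
Let $\U$ be a diagram on $[n]$ such that, for $\emptyset\neq J\neq[n]$, the
space $U_J$ is non-empty and $\rb_j(U_J;\F_2)\leq b$ for $0\leq j<k$.

Then there are pairwise disjoint non-empty sets $N_u\subset[n]$, one for each
vertex $u$ of $K$, and a non-trivial chain map $\gamma$ from $K$ to $U_{[n]}$,
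such that for every face $\sigma$ the chain $\gamma(\sigma)$ is supported in
$U_{N(\sigma)}$, where $N(\sigma)=\bigcup_{u\in\sigma}N_u$.
\end{theorem}

\subsection{Proofs of Theorems \ref{the:layers} and \ref{the:lifting}}
The first lemma is an algebraic form of the fact that the homotopy co-limit of
a $d$-dimensional arrangement has no homology above dimension $d$.

\begin{lemma}\label{lem:vanishing}
Let $M$ be a cube such that each functor $J\mapsto M(J)^q$ is free, only
finitely many of them are non-zero, and they vanish for $q<-d$. Then
$\HH^p(\Tot(M))=0$ for $p<n-d$.
\end{lemma}

\begin{proof}
Consider first $\F_S$, placed in degree $0$. If there is some $i\notin S$, then
$\F_S(J)\to\F_S(J\cup\{i\})$ is an isomorphism for every $J$. In that case
$\Tot(\F_S)$ is, up to a shift, the cone of an isomorphism, and is acyclic. If
$S=[n]$, then $\Tot(\F_S)$ is $\F$ in degree $n$. So the total complex of a free
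functor placed in degree $q$ has cohomology only in degree $n+q$. The sub-cubes
$M^{\geq q}$ give a finite filtration of $M$ whose quotients are free functors
placed in degrees $q\geq-d$. The lemma follows from the long exact sequences.
\end{proof}

The next lemma supplies the cube that erases the unwanted layers.

\begin{lemma}\label{lem:eraser}
Suppose that $\F$ is infinite, and let $0=m_0<\cdots<m_{d+2}=n$. There is a cube
$E$ with the following properties.
\begin{enumerate}
\item
Each functor $J\mapsto E(J)^q$ is free, only finitely many of them are
non-zero, and they vanish for $q<0$.
\item
If $|J|\notin\{m_0,\ldots,m_{d+2}\}$, then $E(J)$ is acyclic.
\item
If $|J|=m_j$, then the cohomology of $E(J)$ is concentrated in degree
$n-m_j-(d+2-j)$. Its dimension $e_j$ satisfies
\begin{equation}\label{eqn:dimension}
\binom{n}{m_j}\,e_j=\frac{n!}{\prod_{l\neq j}|m_l-m_j|},
\end{equation}
where $l$ runs over $\{0,\ldots,d+2\}\setminus\{j\}$.
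\end{enumerate}
\end{lemma}

\begin{proof}
Choose distinct $\alpha_1,\ldots,\alpha_n\in\F$. For $t\geq1$, let $E_t(J)$ be
the complex
\[
\F^J\longrightarrow\F^t
\]
in degrees $0$ and $1$ that sends the basis vector indexed by $i\in J$ to
$(1,\alpha_i,\ldots,\alpha_i^{t-1})$. The inclusions $\F^J\subset\F^{J'}$ and
the identity of $\F^t$ make $E_t$ a cube. Its two terms are
$\bigoplus_i\F_{\{i\}}$ and $\F_\emptyset^{\oplus t}$, so they are free.
Vandermonde matrices have maximal rank. Hence the cohomology of $E_t(J)$ has
dimension $\bigl||J|-t\bigr|$. It lies in degree $0$ if $|J|>t$, and in degree
$1$ if $|J|<t$.

Let $D=\{0,\ldots,n\}\setminus\{m_0,\ldots,m_{d+2}\}$, and put
\[
E=\bigotimes_{t\in D}E_t ,
\]
with $E=\F_\emptyset$ if $D$ is empty. Property (1) is clear. If $|J|\in D$,
then one factor of $E(J)$ is acyclic, which gives (2). If $|J|=m_j$, the
K\"unneth formula shows that the cohomology is concentrated in degree
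\[
|\{t\in D\mid t>m_j\}|=n-m_j-(d+2-j),
\]
and has dimension $e_j=\prod_{t\in D}|t-m_j|$. The product of $|t-m_j|$ over all
$t\in\{0,\ldots,n\}\setminus\{m_j\}$ is $m_j!\,(n-m_j)!$, which gives
\eqref{eqn:dimension}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the:layers}]
Extending the field does not change Betti numbers, so we may assume that $\F$
is infinite. Let $E$ be as in Lemma \ref{lem:eraser}, and put
\[
M=E\otimes\tilde{C}(\U),\qquad p=n-d-1 .
\]
Since $U_\emptyset=\emptyset$, the complex $\tilde{C}(U_\emptyset)$ is $\F$ in
degree $1$. The cohomology of $E(\emptyset)$ lies in degree $n-d-2$. Therefore
$\dim\HH^p(M(\emptyset))=e_0$. We use the exact sequence
\begin{equation}\label{eqn:exact}
0\longrightarrow\Tot_{\geq1}(M)\longrightarrow\Tot(M)\longrightarrow
M(\emptyset)\longrightarrow0 .
\end{equation}

\emph{Step 1: the map $\HH^p(\Tot(M))\to\HH^p(M(\emptyset))$ is zero.}
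Suppose first that $X$ is a finite simplicial complex of dimension at most $d$
and that the $A_i$ are sub-complexes. After ordering the vertices, we may
replace singular chains by augmented simplicial chains without changing the
cohomology of $\Tot(M)$. A simplex $\sigma$ lies in $U_J$ exactly when $J$
contains $S(\sigma)=\{i\mid\sigma\not\subset A_i\}$, and this includes the
empty simplex. So the simplicial $q$-chains form the free functor
$\bigoplus_{\dim\sigma=q}\F_{S(\sigma)}$, placed in degree $-q\geq-d$. By
Lemma \ref{lem:eraser}(1), Lemma \ref{lem:vanishing} applies to the tensor
product with $E$. It gives $\HH^p(\Tot(M))=0$.

In the general case, let $z\in\Tot(M)^p$ be a cocycle. Only finitely many
singular simplices occur in $z$. Their images lie in a finite sub-complex $X'$
of $P$. Let $Z_i$ be the union of those images that are contained in $A_i$. The
sets $Z_i$ are compact and have no common point. Subdivide $X'$, and let $A'_i$
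be the union of the closed simplices that meet $Z_i$. By compactness, the
$A'_i$ have no common point if the subdivision is fine enough. Let $\U'$ be
their diagram in $X'$.

A singular simplex that occurs in the $J$-component of $z$ lies in $A_i$, and
hence in $A'_i$, for every $i\notin J$. So $z$ is also a cocycle of
$\Tot(E\otimes\tilde{C}(\U'))$, and by the first case it is a coboundary there.
As $U'_\emptyset=\emptyset$, this complex has the same quotient $M(\emptyset)$.
Thus the image of $z$ in $M(\emptyset)$ is a coboundary.

\emph{Step 2: counting dimensions.}
By Step 1, the connecting map of \eqref{eqn:exact} embeds $\HH^p(M(\emptyset))$
in $\HH^{p+1}(\Tot_{\geq1}(M))$. The filtration by $|J|$ then gives
\[
e_0\leq\sum_{J\neq\emptyset}\dim\HH^{\,n-d-|J|}(M(J)).
\]
By Lemma \ref{lem:eraser}(2) and the K\"unneth formula, only sets with
$|J|=m_j$ for some $j\geq1$ contribute. For such a set, the $q$-th reduced
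homology of $U_J$ appears in the cohomology of $M(J)$ in degree
$n-m_j-(d+2-j)-q$. This equals $n-d-m_j$ exactly when $q=j-2$. Hence
\[
e_0\leq\sum_{j=1}^{d+2}\binom{n}{m_j}\,e_j\,\ab_{j-2}(m_j).
\]
By \eqref{eqn:dimension} we have $\binom{n}{m_j}e_j/e_0=w_j$, and
\eqref{eqn:layers} follows.
\end{proof}

For Theorem \ref{the:lifting} we need to know that, in a large set of indices,
most indices can be replaced by the others. We abbreviate $I\cup\{a\}$ to
$I+a$. Chains and homology are now unreduced and have coefficients in $\F_2$.

\begin{lemma}\label{lem:exchange}
Let $\U$ be as in Theorem \ref{the:lifting} and let $0\leq j<k$. Let $I$ and $Q$
be disjoint subsets of $[n]$ with $I\cup Q\neq[n]$. For $a\in Q$, write
$I_a=(I\cup Q)\setminus\{a\}$. Each of the following statements fails for at
most $b+1$ elements $a\in Q$; in the first we assume $I\neq\emptyset$.
\begin{enumerate}
\item
Every $j$-cycle of $U_I$ that bounds in $U_{I+a}$ also bounds in $U_{I_a}$.
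\item
Every $j$-cycle of $U_{I+a}$ is homologous in $U_{I\cup Q}$ to a $j$-cycle of
$U_{I_a}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(W_a)_{a\in Q}$ be subspaces of a vector space of dimension at most $b+1$.
Call $a$ \emph{essential} if $W_a\not\subset\sum_{a'\neq a}W_{a'}$. For each
essential $a$, pick a vector of $W_a$ outside this sum. These vectors are
linearly independent, so at most $b+1$ indices are essential.

For (1), let $W_a$ be the kernel of $\HH_j(U_I)\to\HH_j(U_{I+a})$. For (2), let
$W_a$ be the image of $\HH_j(U_{I+a})\to\HH_j(U_{I\cup Q})$. In both cases the
ambient space has dimension at most $b+1$. Since $U_{I+a'}\subset U_{I_a}$ for
all $a'\in Q\setminus\{a\}$, the statement holds for every $a$ that is not
essential.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the:lifting}]
Choose uniformly at random an element $a\in[n]$ together with pairwise disjoint
$s$-element sets $N_{u,l}\subset[n]\setminus\{a\}$, for the vertices $u$ of $K$
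and $1\leq l\leq2k$. At least one element of $[n]$ remains unused. For a face
$\sigma$ and $0\leq l\leq2k$, put
\[
N_l(\sigma)=\bigcup_{u\in\sigma}\ \bigcup_{1\leq l'\leq l}N_{u,l'} .
\]
To a face $\sigma$ of dimension $j$ we attach the following conditions.
\begin{itemize}
\item[(F$_\sigma$)]
If $j\geq1$: every $(j-1)$-cycle of $U_{N_{2j-1}(\sigma)}$ that bounds in
$U_{N_{2j-1}(\sigma)+a}$ bounds in $U_{N_{2j}(\sigma)}$.
\item[(M$_\sigma$)]
If $j<k$: every $j$-cycle of $U_{N_{2j}(\sigma)+a}$ is homologous in
$U_{N_{2j+1}(\sigma)+a}$ to a $j$-cycle of $U_{N_{2j+1}(\sigma)}$.
\end{itemize}
Each is one of the statements of Lemma \ref{lem:exchange} for
\[
I=N_{l-1}(\sigma),\qquad Q=\bigl(N_l(\sigma)\setminus N_{l-1}(\sigma)\bigr)+a,
\]
with $l=2j$ in the first case and $l=2j+1$ in the second. Conditionally on the
sets $I$ and $Q$, the element $a$ is uniformly distributed in $Q$, which has
$|\sigma|s+1$ elements. So the probability that some condition fails is at most
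\[
\sum_{\emptyset\neq\sigma\in K}\frac{2(b+1)}{|\sigma|s+1}
<\frac{2(b+1)\lambda(K)}{s}\leq1 .
\]
Fix a choice for which all the conditions hold, and a point $x\in U_{\{a\}}$.

We construct $\gamma$ by induction on the dimension, together with a chain
homotopy $c$ to the constant map at $x$. For a face $\sigma$ of dimension
$j<k$, we will have
\[
\gamma(\sigma)\in C_j(U_{N_{2j+1}(\sigma)}),\qquad
c(\sigma)\in C_{j+1}(U_{N_{2j+1}(\sigma)+a}),
\]
and
\begin{equation}\label{eqn:homotopy}
\partial c(\sigma)=\gamma(\sigma)+x\quad(j=0),\qquad
\partial c(\sigma)=\gamma(\sigma)+c(\partial\sigma)\quad(j\geq1).
\end{equation}

For a vertex $u$, condition (M$_u$) applied to the $0$-cycle $x$ gives
$\gamma(u)$ and $c(u)$. As $\gamma(u)$ is homologous to a point, it is a sum of
an odd number of points.

Now let $\dim\sigma=j\geq1$. The chain $\gamma(\partial\sigma)$ is a cycle of
$U_{N_{2j-1}(\sigma)}$. By \eqref{eqn:homotopy} it is the boundary of
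$c(\partial\sigma)$, which is a chain of $U_{N_{2j-1}(\sigma)+a}$; when $j=1$
the two copies of $x$ cancel. By (F$_\sigma$) there is
$g\in C_j(U_{N_{2j}(\sigma)})$ with $\partial g=\gamma(\partial\sigma)$. If
$j=k$, we set $\gamma(\sigma)=g$. If $j<k$, we apply (M$_\sigma$) to the cycle
$g+c(\partial\sigma)$ of $U_{N_{2j}(\sigma)+a}$. It gives a cycle $z$ of
$U_{N_{2j+1}(\sigma)}$ and a chain $c(\sigma)$ of $U_{N_{2j+1}(\sigma)+a}$ with
\[
\partial c(\sigma)=g+c(\partial\sigma)+z .
\]
We set $\gamma(\sigma)=g+z$. Then
$\partial\gamma(\sigma)=\gamma(\partial\sigma)$, and \eqref{eqn:homotopy} holds.

The theorem follows with $N_u=N_{2k}(\{u\})$.
\end{proof}

\section{Proofs of the Main Theorems}

\subsection{Summary of the main ideas}
Consider a minimal family of $n$ sets with empty intersection. To prove Theorem
\ref{the:all}, we apply the layer inequality with $m_1=1$. The first layer then
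contributes nothing, because its spaces are non-empty. We place the remaining
layers near $q,4q,9q,\ldots$, which is possible once $n>q(d+1)^2$. Their weights
add up to $O(1/q)$, independently of $d$. So some intersection has a Betti
number of order at least $q$.

To prove Theorem \ref{the:half}, we observe that in the absence of a Radon
partition, disjoint sets of indices have disjoint hulls. Theorem
\ref{the:lifting} then yields a chain map that sends disjoint faces to disjoint
chains. For a suitable complex this contradicts the van Kampen--Flores theorem.

\subsection{The Choice of Layers}

\begin{lemma}\label{lem:weights}
Let $q\geq2$ and $n\geq1+q(d+1)^2$ be integers. Put $m_0=0$, $m_{i+1}=1+qi^2$
for $0\leq i\leq d$, and $m_{d+2}=n$. Then the weights in \eqref{eqn:layers}
satisfy
\[
\sum_{j=2}^{d+2}w_j\leq\frac{2\zeta}{q-\zeta},
\qquad\text{where }\zeta=\frac{\pi^2}{6}.
\]
\end{lemma}

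\begin{proof}
Write $\rho=d+1$. With the other layers fixed, every $w_j$ decreases as
$m_{d+2}$ increases. So we may assume that $n=1+q\rho^2$. For $1\leq i\leq\rho$,
separating the factor that comes from $m_1=1$ gives
\[
w_{i+1}=\frac{1}{qi^2}
\prod_{\substack{1\leq l\leq\rho\\ l\neq i}}\frac{1+ql^2}{q\,|l^2-i^2|}
\leq\frac{e^{\zeta/q}}{qi^2}
\prod_{\substack{1\leq l\leq\rho\\ l\neq i}}\frac{l^2}{|l^2-i^2|}.
\]
Here we used $\prod_l\bigl(1+1/(ql^2)\bigr)\leq e^{\zeta/q}$. In the last
product the numerator is $(\rho!)^2/i^2$, and the denominator is
\[
\prod_{l\neq i}|l-i|\cdot\prod_{l\neq i}(l+i)
=(i-1)!\,(\rho-i)!\cdot\frac{(\rho+i)!}{i!\cdot2i}
=\frac{(\rho-i)!\,(\rho+i)!}{2i^2}.
\]
So this product equals $2\binom{2\rho}{\rho+i}/\binom{2\rho}{\rho}\leq2$.
Summing over $i$, and using $e^y\leq1/(1-y)$ for $0\leq y<1$, we obtain
\[
\sum_{j=2}^{d+2}w_j\leq\frac{2\zeta}{q}\,e^{\zeta/q}\leq\frac{2\zeta}{q-\zeta}.
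\qedhere
\]
\end{proof}

\subsection{Homological Almost-Embeddings}
We quote the homological version of the van Kampen--Flores theorem. Coefficients
are in $\F_2$.

\begin{theorem}[\cite{GPPTW}]\label{the:vk}
Let $K$ be the $\lceil d/2\rceil$-skeleton of the simplex with $d+3$ vertices.
There is no non-trivial chain map from $K$ to $\R^d$ that sends every two
disjoint faces to chains with disjoint supports.
\end{theorem}

We can now prove the main theorems.

\begin{proof}[Proof of Theorem \ref{the:all}]
Both parts follow from the next lemma.

\begin{lemma}\label{lem:bound}
In the situation of Theorem \ref{the:layers}, suppose that $U_J\neq\emptyset$
for all $J\neq\emptyset$, that $\rb_j(U_J)\leq b$ for all $J$ and
$0\leq j\leq d-1$, and that $\rb_d(X)\leq b$. Then $n\leq(4b+1)(d+1)^2$.
\end{lemma}

\begin{proof}
Put $q=4b+1$, and suppose that $n\geq1+q(d+1)^2$. Take $m_{i+1}=1+qi^2$ for
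$0\leq i\leq d$ and $m_{d+2}=n$. In \eqref{eqn:layers}, the term $j=1$ vanishes
because the spaces of the first layer are non-empty. The last layer consists of
$X$ alone, so $\ab_{j-2}(m_j)\leq b$ for $2\leq j\leq d+2$. If $b=0$, we obtain
$0\geq1$. If $b\geq1$, Lemma \ref{lem:weights} gives
\[
1\leq\frac{2\zeta b}{4b+1-\zeta},
\]
that is, $(4-2\zeta)b\leq\zeta-1$. This is impossible, since $4-2\zeta>0.7$ and
$\zeta-1<0.7$.
\end{proof}

For part (1), apply the lemma with $X=\R^d$ to a minimal sub-family
$A_1,\ldots,A_n$ with empty intersection, noting that $\rb_d(\R^d)=0$.

For part (2), let $A_1,\ldots,A_{n+1}$ be a minimal sub-family with empty
intersection, where $n\geq1$. Apply the lemma to $X=A_{n+1}$ and the sets
$A_1\cap X,\ldots,A_n\cap X$. For $J\neq\emptyset$, the space $U_J$ is the
intersection of a non-empty proper sub-family of $A_1,\ldots,A_{n+1}$, so the
hypotheses hold.
\end{proof}

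\begin{proof}[Proof of Theorem \ref{the:half}]
Put $k=\lceil d/2\rceil$ and $R=2^{d+6}(b+1)$. Let $K$ be the complex of Theorem
\ref{the:vk}, which has $v=d+3$ vertices. Then
\[
\lambda(K)\leq\sum_{i=1}^{v}\frac{1}{i}\binom{v}{i}
\leq2\sum_{i=1}^{v}\frac{1}{i+1}\binom{v}{i}
\leq\frac{2^{v+2}}{v+1}=\frac{2^{d+5}}{d+4}.
\]
So $s=\lceil R/(d+4)\rceil$ satisfies $s\geq2(b+1)\lambda(K)$. Since
$R\geq(d+4)^2$, we have
\[
vs\leq R-\frac{R}{d+4}+d+3\leq R-1 .
\]
Hence $n=(d+1)R$ satisfies $n\geq2kR\geq2kvs+2$.

Suppose that $r(\A)>n$. Then there are points $x_1,\ldots,x_n$ of $\R^d$ such
that the spaces
\[
U_J=\hull(\{x_i\mid i\in J\})
\]
are disjoint for disjoint non-empty sets $J$. These spaces form a diagram. Each
is the intersection of a sub-family of $\A$, and $U_J\neq\emptyset$ for
$J\neq\emptyset$. So Theorem \ref{the:lifting} applies and gives a non-trivial
chain map $\gamma$ from $K$ to $\R^d$. If $\sigma$ and $\tau$ are disjoint
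faces, then $N(\sigma)$ and $N(\tau)$ are disjoint, and therefore
$\gamma(\sigma)$ and $\gamma(\tau)$ have disjoint supports. This contradicts
Theorem \ref{the:vk}. Thus $r(\A)\leq(d+1)R$, and $h(\A)<r(\A)$ by \cite{Levi}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:growth}]
Let $\G\subset\A$ be a minimal sub-family with empty intersection, of finite
size $n$. Theorem \ref{the:half} applied to $\G$ gives
$n\leq(d+1)2^{d+6}(\varphi(n)+1)$. If $\varphi(m)=o(m)$, this bounds $n$.

For the last assertion, take the sets $[0,1]\setminus I$, where $I$ ranges over
the open intervals of $\R$. An intersection of $m$ of them has at most $m+1$
components, so $\varphi(m)\leq m$. On the other hand, $[0,1]$ has minimal covers
by open intervals of every finite size.
\end{proof}

\end{document}
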